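# Sharp large-time estimates for thermoelastic plates with bounded measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ikehata proved the optimal rates $\|u(t)\|_{L^2}\simeq t^{1-n/4}$ and $\|\theta(t)\|_{L^2}\simeq t^{-n/4}$ for the constant-coefficient thermoelastic plate in $\mathbb R^n$. We prove the corresponding sharp estimates in every $L^p$, $1\le p\le\infty$, and every dimension, when all five material coefficients are merely measurable and lie between positive constants. The rates are attained exactly when the total momentum and the total entropy do not both vanish. For constant, periodic and ergodic media we find the exact asymptotics. We also show that a sign condition on the coupling is unnecessary for the $L^2$ law of the displacement when $n\le3$, and cannot be dropped when $n\ge4$. The main tool is a Gaussian bound for the fundamental matrix.

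## 1. Introduction

For $x\in\mathbb R^n$, $n\ge1$, and $t>0$, consider

$$
\begin{cases}
\rho u_{tt}+\Delta(D\Delta u+\gamma\theta)=0,\\
c\,\theta_t-\operatorname{div}(\kappa\nabla\theta)-\gamma\Delta u_t=0,\\
(u,u_t,\theta)|_{t=0}=(u_0,u_1,\theta_0).
\end{cases}\tag{1}
$$

The density $\rho$, rigidity $D$, coupling $\gamma$, heat capacity $c$ and symmetric conductivity matrix $\kappa$ are real functions of $x$.

### Previous results

The best large-time results known to me concern the case where all coefficients equal $1$. They rely on the Fourier transform.

- Racke and Ueda [14] obtained sharp $L^2$ decay of $(u_t,\Delta u,\theta)$.
- Chen and Ikehata [3, Theorem 2.1] treated $u_0\in H^2\cap L^1$ and $u_1,\theta_0\in L^2\cap L^1((1+|x|)dx)$. They proved $\|u(t)\|_2\simeq t^{1-n/4}$ if $\int u_1\ne0$, and $\|\theta(t)\|_2\simeq t^{-n/4}$ if $\int\theta_0\neq0$. They also found the $L^2$ profiles.
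- Chen and Liu [4] observed that the weight $1+|x|$ can be removed.
- Aslan and Chen [2, Theorem 3.1] proved upper bounds in every $L^p$. They expect these to be sharp by comparison with $p=2$.

Analyticity of the semigroup is known for constant coefficients [6, 12] and for a transmission problem between two materials [7]. Gaussian bounds for a different, strongly parabolic system with rough density appear in [15].

### New results

Our hypothesis is the following. It involves no continuity, no smallness, and no condition at infinity.

**(H)** *The coefficients are measurable, and $\rho,D,\gamma,c$ and the eigenvalues of $\kappa$ lie between two positive constants.*

We take real data with $u_0,\Delta u_0,u_1,\theta_0\in L^1$. The total momentum and total entropy are

$$P=\int\rho u_1\,dx,\qquad Q=\int(c\theta_0-\gamma\Delta u_0)\,dx.$$

Throughout, $1\le p\le\infty$ and $\sigma=\frac n2(1-\frac1p)$. Constants depend only on $n$, the exponents, the bounds in (H), and any displayed subscript.

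**Theorem 1.** *Assume (H).*

**(a)** *For $1\le r\le p$ and all $t>0$, with $\mathcal I_r=\|(\Delta u_0,u_1,\theta_0)\|_r$,*

$$\|u(t)\|_p\le Ct^{-\frac n2(\frac1r-\frac1p)}\big(\|u_0\|_r+t\,\mathcal I_r\big),\qquad \|(u_t,\Delta u,\theta)(t)\|_p\le Ct^{-\frac n2(\frac1r-\frac1p)}\mathcal I_r .$$

**(b)** *If $P\neq0$, then $\|u(t)\|_p\simeq t^{1-\sigma}$ for all large $t$. If $\gamma$ is constant and $Q\ne0$, then $\|\theta(t)\|_p\simeq t^{-\sigma}$ for all large $t$. Here the implied constants may depend on the data.*

**(c)** *Let $X(t)$ be either $t^{\sigma-1}\|u(t)\|_p$ or $t^{\sigma}\|\theta(t)\|_p$. Then*

$$\limsup_{t\to\infty}X(t)\le C(|P|+|Q|).$$

*Conversely, for every $\varepsilon>0$ and all sufficiently large $T$,*

$$X(t)\ge C_\varepsilon^{-1}(|P|+|Q|)$$

*on $[T,2T]$ outside a set of measure at most $\varepsilon T$. In particular, $X(t)\to0$ if and only if $P=Q=0$.*

**(d)** *Suppose $\gamma$ and $\kappa$ are constant scalars and $u_0\in H^2\cap L^1$. The solution with data $(u_0,0,0)$ satisfies $\|u(t)\|_p+t\|\theta(t)\|_p\le Ct^{-\sigma}\|u_0\|_1$. Hence in this case (b), (c) and Theorem 2 hold without assuming $\Delta u_0\in L^1$, with $Q=\int c\theta_0$.*

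To describe the profiles, put $a=1/D$, $m=\gamma/D$, $b=c+\gamma^2/D$, and

$$B=\begin{pmatrix}\rho&0&0\\0&a&-m\\0&-m&b\end{pmatrix}.\tag{2}$$

We say that the medium *homogenizes* if there are constant matrices $B_\infty$ and $\kappa_\infty=\kappa_\infty^T>0$ such that, as $R\to\infty$:

- $B(R\,\cdot)\to B_\infty$ weak-$*$ in $L^\infty$;
- $(1-\operatorname{div}\kappa(R\,\cdot)\nabla)^{-1}\to(1-\operatorname{div}\kappa_\infty\nabla)^{-1}$ strongly on $L^2$.

By scalar homogenization theory [11], this holds for periodic coefficients, almost surely for stationary ergodic coefficients, and for coefficients with limits at infinity.

Let $\mathbf q=(P,0,Q)^T$. With $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, define $V^\infty$ by

$$\widehat{V^\infty}(t,\xi)=e^{tB_\infty^{-1}\Sigma(\xi)}B_\infty^{-1}\mathbf q,\qquad
\Sigma(\xi)=\begin{pmatrix}0&|\xi|^2&0\\-|\xi|^2&0&0\\0&0&-\kappa_\infty\xi\cdot\xi\end{pmatrix}.$$

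Set $\Phi=\int_0^1V^\infty_1(\tau)\,d\tau$ and $\Theta=V_3^\infty(1)$.

**Theorem 2.** *If (H) holds and the medium homogenizes, then as $t\to\infty$*

$$\|u(t)-t^{1-n/2}\Phi(\cdot/\sqrt t)\|_p=o(t^{1-\sigma}),\qquad \|\theta(t)-t^{-n/2}\Theta(\cdot/\sqrt t)\|_p=o(t^{-\sigma}).$$

*Thus $t^{\sigma-1}\|u(t)\|_p\to\|\Phi\|_p$ and $t^\sigma\|\theta(t)\|_p\to\|\Theta\|_p$. Each of these limits is a norm as a function of $(P,Q)\in\mathbb R^2$.*

In a periodic medium, with $\langle\cdot\rangle$ the mean, $B_\infty$ corresponds to the coefficients

$$\rho_\infty=\langle\rho\rangle,\quad D_\infty=\langle 1/D\rangle^{-1},\quad\gamma_\infty=D_\infty\langle\gamma/D\rangle,\quad c_\infty=\langle c\rangle+\langle(\gamma-\gamma_\infty)^2/D\rangle.$$

Francfort [8] found an analogous correction of the heat capacity in classical thermoelasticity.

The last result includes anisotropic plates. Let $\mathcal T$ be either $\Delta$ or the Hessian $\nabla^2$, and consider

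$$\rho u_{tt}+\mathcal T^*(\mathbb D\,\mathcal Tu+\Gamma\theta)=0,\qquad c\theta_t-\operatorname{div}(\kappa\nabla\theta)-\Gamma:\mathcal Tu_t=0.\tag{3}$$

Here $\rho,c,\kappa$ are as in (H). The coefficient $\mathbb D(x)$ is a measurable, symmetric, uniformly bounded and uniformly positive map on scalars or on symmetric matrices, respectively. The coupling $\Gamma$ is an arbitrary bounded measurable field with values in the same space.

**Theorem 3.** **(a)** *Let $n\le3$, $u_0\in H^2$ and $u_1,\theta_0\in L^2$. Suppose $u_1$ and $s_0=c\theta_0-\Gamma:\mathcal Tu_0$ belong to $L^1$. The finite-energy solution of (3) satisfies*

$$\|u(t)\|_2\le C\|u_0\|_2+Ct^{1-n/4}\|(u_1,s_0)\|_1 .$$

*If $P\ne0$, then $\|u(t)\|_2\simeq t^{1-n/4}$ for all large $t$.*

**(b)** *Let $n\geq4$. In (1) take $\rho=D=c=1$, $\kappa=I$, $\gamma(x)=\operatorname{sgn}\sin x_1$ and $u_0=\theta_0=0$. There is no $C$ such that $\|u(t)\|_2\le Ct^{1-n/4}(\|u_1\|_1+\|u_1\|_2)$ for all $t\ge C$ and all $u_1\in C_c^\infty$.*

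Theorems 1 and 2 contain [3, Theorem 2.1] as the case of unit coefficients and $p=2$. Even for unit coefficients they give more. They show that the $L^1$–$L^p$ rates of [2] for $u$ and $\theta$ are attained for every $p$, and that either one of $\int u_1\neq0$ and $\int\theta_0\ne0$ forces both optimal rates. Theorem 3(a) with $\Gamma=0$ extends Ikehata's growth law for the free plate [10] to rough media.

I do not know whether the exceptional set in Theorem 1(c) can be removed for every medium. The singular limit studied in [3] is not considered here.

## 2. Reformulation and the fundamental matrix

Write $L=\operatorname{div}\kappa\nabla$, a nonpositive self-adjoint operator on $L^2$. We use velocity, bending moment and temperature as unknowns:

$$U=(v,M,\theta)=(u_t,\ D\Delta u+\gamma\theta,\ \theta).$$

Then $BU=(\rho u_t,\ \Delta u,\ c\theta-\gamma\Delta u)$, and (1) becomes

$$B\,\partial_tU=\mathcal LU,\qquad \mathcal LU=(-\Delta M,\ \Delta v,\ L\theta).\tag{4}$$

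Let $A=B^{-1}\mathcal L$, with domain $H^2\times H^2\times\operatorname{dom}L$. For $J=\operatorname{diag}(-1,1,1)$ we have

$$\mathcal L^*=J\mathcal LJ,\qquad JBJ=B.\tag{5}$$

Since $ab-m^2=c/D$, hypothesis (H) gives $\Lambda\ge 1$ such that

$$\Lambda^{-1}\le B\le\Lambda,\qquad\Lambda^{-1}\le\kappa\le\Lambda,\qquad m\ge\Lambda^{-1}.\tag{6}$$

Call $(B,\kappa)$ *admissible* if $B$ has the form (2) and (6) holds. Admissibility is preserved by dilation of $x$, and by mollification and weak-$*$ limits of $B$. The constants below are uniform over admissible pairs, so an estimate at unit scale implies its rescaled version.

Write $\mathcal G_t(x)=Ct^{-n/2}e^{-|x|^2/(Ct)}$, where $C$ may increase from line to line. We use two classical facts about $L$, which also apply to $\Delta$.

**(F1)** (Aronson [1]; see also [5].) The kernel of $e^{tL}$ is nonnegative, has integral $1$ in each variable, and is bounded by $\mathcal G_t(x-y)$.

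**(F2)** (De Giorgi–Nash; see [9, Theorem 8.24].) There is $\beta=\beta(n,\Lambda)\in(0,1)$ such that $\|f\|_{C^\beta}\le C(\|f\|_\infty+\|Lf\|_\infty)$ for $f\in H^1_{\rm loc}$.

**Theorem 4.** *For every admissible pair, $A$ generates a bounded analytic semigroup $S(t)$ on $L^2$, and*

$$S(t)F(x)=\int K(t,x,y)B(y)F(y)\,dy.$$

*The matrix $K$ is smooth in $t>0$, and for every $j\ge0$*

$$|\partial_t^jK(t,x,y)|\le C_jt^{-j}\mathcal G_t(x-y),\tag{7}$$

$$|\partial_t^jK(t,x,y)-\partial_t^jK(t,x',y')|\le C_jt^{-j-n/2}\Big(\frac{|x-x'|+|y-y'|}{\sqrt t}\Big)^{\beta}.\tag{8}$$

*Moreover,*

$$\int B(x)K(t,x,y)\,dx=I.\tag{9}$$

## 3. The resolvent estimate

The energy identity controls only $\nabla\theta$. This control must be transferred to the other unknowns through coefficients that cannot be differentiated. We do so by mollifying the equations at a small fixed scale and using the admissibility of the mollified matrix $B$.

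**Lemma 5.** *If $|\lambda|=1$ and $\operatorname{Re}\lambda\ge0$, then $\lambda B-\mathcal L:H^1\to H^{-1}$ is an isomorphism whose inverse has norm at most $C(n,\Lambda)$.*

*Proof.* Let $U=(v,M,\theta)\in H^1$ and $F=(\lambda B-\mathcal L)U$. With $w=aM-m\theta$ and $s=b\theta-mM$, this reads

$$\lambda\rho v+\Delta M=F_1,\qquad\lambda w-\Delta v=F_2,\qquad\lambda s-L\theta=F_3.\tag{10}$$

Put $N=\|U\|_{H^1}$, $f=\|F\|_{H^{-1}}$ and $g=\|\nabla\theta\|_2$.

*Step 1: energy estimates.* Test (10) with $U$ and take real parts. The term $\langle\Delta M,v\rangle-\langle\Delta v,M\rangle$ is purely imaginary, so

$$g^2\le CfN.\tag{11}$$

Testing with $(-M,v,\theta)$ gives $\|\nabla U\|_2^2\le C\|U\|_2^2+CfN$. Testing the first equation with $v$ and the second with $M$ gives

$$\int\rho|v|^2\le|\langle\nabla M,\nabla v\rangle|+fN\le|\langle w,M\rangle|+2fN.$$

Consequently

$$N^2\le C\big(\|M\|_2^2+\|\theta\|_2^2+fN\big).\tag{12}$$

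*Step 2: mollification.* For $0<\delta\le1$, let the subscript $\delta$ denote convolution with $\delta^{-n}\eta(\cdot/\delta)$. Here $\eta$ is a fixed smooth, even probability density supported in the unit ball. For $\phi\in L^\infty$ and $z\in H^1$, the inequality $\|z(\cdot-y)-z\|_2\le|y|\|\nabla z\|_2$ yields

$$\|(\phi z)_\delta-\phi_\delta z\|_2\le\delta\|\phi\|_\infty\|\nabla z\|_2.\tag{13}$$

Put $E=\delta N+\delta^{-1}(g+f)$. Let $O(E)$ denote a function of $L^2$ norm at most $CE$, with $C$ independent of $\delta$.

The third equation in (10) gives $\|s\|_{H^{-1}}\le C(g+f)$, so $s_\delta=O(E)$. By (13), $b_\delta\theta-m_\delta M=O(E)$. Since $m_\delta\ge\Lambda^{-1}$,

$$M=\frac{b_\delta}{m_\delta}\theta+O(E).\tag{14}$$

Applying (13) to $w$ and inserting (14), we find

$$w_\delta=\frac{a_\delta b_\delta-m_\delta^2}{m_\delta}\,\theta+O(E).\tag{15}$$

Since $\Lambda^{-1}\le B_\delta\le\Lambda$, the coefficient of $\theta$ in (15) is at least $\Lambda^{-3}$. On the other hand, the second equation in (10) gives

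$$|\langle w_\delta,\theta\rangle|=|\langle w,\theta_\delta\rangle|\le|\langle\nabla v,\nabla\theta_\delta\rangle|+fN\le(g+f)N\le EN.$$

Pairing (15) with $\theta$ therefore gives $\|\theta\|_2^2\le CEN$. Then (14) gives $\|M\|_2^2\le C(EN+E^2)$.

*Step 3: conclusion.* By (12), $N^2\le C(EN+E^2)$, so $N\le CE$. Fix $\delta=\delta(n,\Lambda)$ small enough to absorb the term $C\delta N$. Using (11),

$$N\le C(g+f)\le C(\sqrt{fN}+f),$$

and hence $N\le Cf$. By (5), the adjoint is $J(\bar\lambda B-\mathcal L)J$, which satisfies the same estimate. The operator is therefore an isomorphism. ∎

## 4. Proof of Theorem 4

We use Davies' method of exponential weights [5]. Below, $\psi$ is a bounded real Lipschitz function.

*Step 1: weighted $L^2$ bounds.* If $|\nabla\psi|\le\mu\le1$, then $e^\psi\mathcal Le^{-\psi}-\mathcal L:H^1\to H^{-1}$ has norm at most $C\mu$. Lemma 5 and a Neumann series give $\mu>0$ and $\omega\in(\pi/2,\pi)$, depending only on $n,\Lambda$, such that

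$$\|e^\psi(\lambda B-\mathcal L)^{-1}e^{-\psi}\|_{2\to2}\le C|\lambda|^{-1}\quad\text{if }|\arg\lambda|\le\omega,\ \ |\nabla\psi|\le\mu|\lambda|^{1/2}.\tag{16}$$

This holds first for $|\lambda|=1$, and then for all $\lambda\neq0$ in the sector by scaling. The case $\psi=0$ shows that $A$ generates a bounded analytic semigroup. Define

$$\mathcal K_j:=A^jS(1)B^{-1}=\frac1{2\pi i}\int\lambda^je^{\lambda}(\lambda B-\mathcal L)^{-1}d\lambda,$$

where the contour is the boundary of $\{|\lambda|\ge1,\ |\arg\lambda|\le\omega\}$. By (5), $\mathcal K_j^*=J\mathcal K_jJ$. By (16),

$$\|e^\psi A^jS(1)e^{-\psi}\|_{2\to2}\le C_j\qquad\text{if }|\nabla\psi|\le\mu.\tag{17}$$

*Step 2: smoothing.* For $U\in\operatorname{dom}A$ we have $|\Delta U_1|+|\Delta U_2|+|LU_3|\le C|AU|$ pointwise. Write $U_3=(1-L)^{-1}(U_3-LU_3)$, and similarly for $U_1,U_2$ with $\Delta$. By (F1),

$$|U|\le G*(|U|+|AU|),\qquad G=\int_0^\infty e^{-\tau}\mathcal G_\tau\,d\tau.$$

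Fix an integer $k>n/2$. Iterating, for $U\in\operatorname{dom}A^k$,

$$|U|\le C\,G^{*k}*\sum_{i=0}^k|A^iU|.$$

Since $\mathcal G_\tau$ is a constant multiple of a heat kernel, after decreasing $\mu$ we have

$$G^{*k}(x)=C\int_0^\infty\tau^{k-1}e^{-\tau}\mathcal G_\tau(x)\,d\tau\le Ce^{-2\mu|x|}.$$

For $|\nabla\psi|\le\mu$, Cauchy–Schwarz now gives $\|e^\psi U\|_\infty\le C\sum_{i\le k}\|e^\psi A^iU\|_2$. Thus (17) also holds from $L^2$ to $L^\infty$. By duality and $\mathcal K_j^*=J\mathcal K_jJ$, it holds from $L^1$ to $L^2$.

*Step 3: the Gaussian bound.* For an integer $\ell\ge2$, factor

$$A^jS(1)=\big(A^jS(1/\ell)\big)\,S(1/\ell)^{\ell-2}\,S(1/\ell).$$

Apply the rescaled $2\to\infty$, $2\to2$ and $1\to2$ bounds to these factors. For $|\nabla\psi|\le\mu\sqrt\ell$ we obtain

$$\|e^\psi\mathcal K_je^{-\psi}\|_{1\to\infty}\le C_j\ell^{\,j+n/2}C^\ell\le C_j'e^{C_0\ell}.\tag{18}$$

In particular, $\mathcal K_j$ has a bounded kernel $k_j$.

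Since $\mathcal L\mathcal K_j=B\mathcal K_{j+1}$, (F2) applied to each component shows that $\mathcal K_j:L^1\to C^\beta$ is bounded. The same holds for its adjoint. Hence $k_j$ has a representative that is uniformly $\beta$-Hölder in both variables.

Given $x,y$, take

$$\psi(z)=\mu\sqrt\ell\,\min(|z-y|,|x-y|),\qquad\ell=2+\Big\lfloor\frac{\mu^2|x-y|^2}{4C_0^2}\Big\rfloor .$$

Then (18) gives

$$|k_j(x,y)|\le C_je^{C_0\ell-\mu\sqrt\ell|x-y|}\le C_j'e^{-\mu^2|x-y|^2/(4C_0)}.$$

The factorization $S(t)=S(\tau)S(t-2\tau)S(\tau)$ shows that $S(t)$ is smooth in $t>0$ as an operator $L^1\to L^\infty$. So $K$ is smooth in $t$ and $k_j=\partial_t^jK(1,\cdot,\cdot)$. Scaling proves (7) and (8).

*Step 4: conservation.* By (F1), $(1-L)^{-1}$ preserves integrals. Hence $\int Lf=0$ whenever $f\in\operatorname{dom}L$ and $f,Lf\in L^1$, and likewise for $\Delta$. For compactly supported $F\in L^2$, it follows that $\int BS(t)F\,dx$ is constant for $t>0$. As $t\downarrow0$, $S(t)F\to F$ in $L^2$, and also in $L^1$ because of the Gaussian tails. Thus $\int BS(t)F=\int BF$, which proves (9). ∎

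## 5. Upper bounds and reduction to a point source

### Construction of the solution

For a finite vector measure $\nu$, put $U(t)=\int K(t,\cdot,y)\,d\nu(y)$. The semigroup law gives $U(t+\tau)=S(t)U(\tau)$, so $U$ solves (4) for $t>0$. By (7) and (9), $BU(t)\to\nu$ in distributions as $t\downarrow0$.

For the data in Theorem 1, take $d\nu=F_0\,dy$, where

$$F_0=(\rho u_1,\ \Delta u_0,\ c\theta_0-\gamma\Delta u_0).$$

Since $u_0,\Delta u_0\in L^1$, we have $\int\Delta u_0=0$, so $\int F_0=\mathbf q$. Set $u(t)=u_0+\int_0^tU_1\,d\tau$ and $\theta=U_3$. Integrating the second equation of (4) gives $\Delta u=(BU)_2$. Hence $U_2=D\Delta u+\gamma\theta$, and $(u,\theta)$ solves (1). This is the solution meant in Theorems 1 and 2. For finite-energy data it is the usual semigroup solution.

Taking $\nu=\mathbf q\,\delta_0$ defines the *point-source solution*

$$V(t)=K(t,\cdot,0)\mathbf q,\qquad h(t)=\int_0^tV_1\,d\tau.$$

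It satisfies

$$\Delta h=(BV)_2,\qquad\int BV(t)\,dx=\mathbf q.\tag{19}$$

The point-source solution for the dilated pair $(B(R\,\cdot),\kappa(R\,\cdot))$ is

$$V^R(t,x)=R^nV(R^2t,Rx),\qquad h^R(t,x)=R^{n-2}h(R^2t,Rx).\tag{20}$$

### Proof of Theorem 1(a)

The estimate for $(u_t,\Delta u,\theta)$ follows from (7) and Young's inequality. It also gives $\|u(t)\|_r\le\|u_0\|_r+Ct\,\mathcal I_r$.

Let $\mathcal R=(1-t\Delta)^{-1}$ and fix an integer $k>n/2$. The kernel of $\mathcal R^k$ belongs to $L^1\cap L^\infty$. The identity $f=\mathcal R^kf-t\sum_{j=1}^k\mathcal R^j\Delta f$ and scaling therefore give

$$\|f\|_p\le Ct^{-\frac n2(\frac1r-\frac1p)}\|f\|_r+kt\|\Delta f\|_p.\tag{21}$$

Apply this to $f=u(t)$. ∎

### Proof of Theorem 1(d)

Let $Z_0=(u_0,0,-\gamma u_0/\kappa)\in\operatorname{dom}A$. Then $\mathcal LZ_0=(0,\Delta u_0,-\gamma\Delta u_0)$, so the state corresponding to the data $(u_0,0,0)$ is $AZ_0$. Therefore $u=(S(t)Z_0)_1$ and $\theta=(AS(t)Z_0)_3$. The estimate follows from (7). This contribution is smaller by a factor $t^{-1}$ than the rates in (b), (c) and Theorem 2. ∎

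### Reduction to the point source

**Lemma 6.** *As $t\to\infty$, $\|U(t)-V(t)\|_p=o(t^{-\sigma})$ and $\|u(t)-h(t)\|_p=o(t^{1-\sigma})$.*

*Proof.* Using (7), and the geometric mean of (7) and (8), we get

$$\|K(t,\cdot,y)-K(t,\cdot,0)\|_p\le Ct^{-\sigma}\min(1,|y|/\sqrt t)^{\beta/2}.$$

Since $U(t)-V(t)=\int[K(t,\cdot,y)-K(t,\cdot,0)]F_0(y)\,dy$, dominated convergence proves the first claim.

Integrating the case $p=1$ in time gives $\|u(t)-h(t)\|_1=o(t)$. Also $\Delta(u-h)=(B(U-V))_2$. The second claim follows from (21) with $r=1$. ∎

The same estimates give

$$\|V(t)\|_p\le C|\mathbf q|t^{-\sigma},\qquad\|h(t)\|_p\le C|\mathbf q|t^{1-\sigma}.\tag{22}$$

Together with Lemma 6, this proves the upper bound in Theorem 1(c).

## 6. Lower bounds

### Proof of Theorem 1(b)

By (19), $\int\rho h(t)=tP$. By (7),

$$\int_{|x|>R\sqrt t}\rho|h(t)|\,dx\le Ct|\mathbf q|\int_{|x|>R}\mathcal G_1\,dx.$$

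Choose $R$, independently of $t$, so that the right side is at most $t|P|/2$. Hölder's inequality on the ball gives

$$t|P|/2\le C(R\sqrt t)^{2\sigma}\|h(t)\|_p.$$

If $\gamma$ is constant, the identity $cV_3=(BV)_3+\gamma(BV)_2$ gives $\int cV_3(t)=Q$. The same argument yields $\|V_3(t)\|_p\gtrsim t^{-\sigma}$ when $Q\ne0$. Lemma 6 and part (a) complete the proof. ∎

### Compactness

**Lemma 7.** *Let $(V^k,h^k)$ be point-source solutions for admissible pairs $(B_k,\kappa_k)$ and bounded sources $\mathbf q_k=(P_k,0,Q_k)$. Along a subsequence, $B_k\to B_*$ weak-$*$, $\mathbf q_k\to\mathbf q_*$, and*

$$\partial_t^jV^k(t)\to\partial_t^jV^*(t),\qquad h^k(t)\to h^*(t)=\int_0^tV_1^*\,d\tau$$

*in $L^p$ for all $t>0$, $j\ge 0$ and $1\le p\le\infty$. The limit satisfies $|\partial_t^jV^*|\le C_j|\mathbf q_*|t^{-j}\mathcal G_t$ and*

$$\rho_*\partial_tV_1^*=-\Delta V_2^*,\qquad a_*V_2^*-m_*V_3^*=\Delta h^*,\qquad\int B_*V^*\,dx=\mathbf q_*.\tag{23}$$

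*Proof.* By (7), (8) and Arzelà–Ascoli, a subsequence of $V^k$ converges locally uniformly on $(0,\infty)\times\mathbb R^n$, together with all time derivatives. The Gaussian bounds upgrade this to convergence in each $L^p$.

Since $\|V^k(\tau)\|_1$ is uniformly bounded, dominated convergence gives $h^k(t)\to h^*(t)$ in $L^1$. By (19) and (22), both $h^k(t)$ and $\Delta h^k(t)$ are bounded in $L^2\cap L^\infty$. By (F2), $h^k(t)$ is bounded in $C^\beta$. It therefore converges uniformly, and so in every $L^p$.

Finally, $B_k\partial_t^jV^k(t)\to B_*\partial_t^jV^*(t)$ weakly in $L^1$ and in $L^2$. Passing to the limit in (4) and (19) gives (23). ∎

### Proof of the lower bound in Theorem 1(c)

By Lemma 6 and the scaling (20) with $R=\sqrt T$, it suffices to prove the following claim.

*For every $\varepsilon>0$ there is $\alpha>0$ such that, for all admissible pairs and all $|\mathbf q|=1$, each of the sets*

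$$\{t\in[1,2]:\|h(t)\|_p<\alpha\},\qquad\{t\in[1,2]:\|V_3(t)\|_p<\alpha\}$$

*has measure at most $\varepsilon$.*

Suppose this fails for $\alpha=1/k$ for every $k$. Pass to a subsequence along which it fails for the same one of the two sets, and apply Lemma 7. Let $\mathcal Z$ be the set of times belonging to infinitely many of the offending sets. Then $|\mathcal Z|\ge\varepsilon$, and either $h^*=0$ on $\mathcal Z$ or $V_3^*=0$ on $\mathcal Z$.

If a differentiable $L^2$-valued function vanishes on a set of times, its derivative vanishes at every non-isolated point of that set. So we may differentiate identities on $\mathcal Z$, discarding countably many times at each step. We also use that a harmonic $L^2$ function is zero.

*Case 1: $h^*=0$ on $\mathcal Z$.* Differentiating twice gives $V_1^*=\partial_tV_1^*=0$. The first equation in (23) gives $V_2^*=0$. The second gives $m_*V_3^*=0$, and $m_*\ge\Lambda^{-1}$. Thus $V^*=0$.

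*Case 2: $V_3^*=0$ on $\mathcal Z$.* Write $L_k=\operatorname{div}\kappa_k\nabla$. For $t\in\mathcal Z$, the functions $L_kV_3^k=(B_k\partial_tV^k)_3$ are bounded in $L^2$. Hence

$$\|\nabla V_3^k(t)\|_2^2\le\Lambda\|V_3^k(t)\|_2\|L_kV_3^k(t)\|_2\to0.$$

So $L_kV_3^k(t)\to0$ in $H^{-1}$, which gives $b_*\partial_tV_3^*-m_*\partial_tV_2^*=0$ on $\mathcal Z$. Since $\partial_tV_3^*=0$ there, also $\partial_tV_2^*=0$. The time derivative of the second equation in (23) now gives $\Delta V_1^*=0$, so $V_1^*=0$. Differentiating once more and using the first equation gives $V_2^*=0$.

In both cases $V^*(t)=0$ for some $t$. This contradicts $|\int B_*V^*(t)|=|\mathbf q_*|=1$, and completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

*Identification of the limit.* Let $R_k\to\infty$ and apply Lemma 7 to the rescaled solutions (20). Then $B_*=B_\infty$. Put $L_k=\operatorname{div}\kappa(R_k\cdot)\nabla$ and $L_\infty=\operatorname{div}\kappa_\infty\nabla$. For $\phi\in C_c^\infty$ let

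$$\phi_k=(1-L_k)^{-1}(1-L_\infty)\phi.$$

By assumption $\phi_k\to\phi$ in $L^2$. Therefore $L_k\phi_k=\phi_k-(1-L_\infty)\phi\to L_\infty\phi$ in $L^2$. Passing to the limit in

$$\langle(B_k\partial_tV^k)_3,\phi_k\rangle=\langle V_3^k,L_k\phi_k\rangle$$

gives $(B_\infty\partial_tV^*)_3=L_\infty V_3^*$. Together with (23), this shows that $B_\infty\partial_t\widehat{V^*}=\Sigma(\xi)\widehat{V^*}$.

The Gaussian bound and the last identity in (23) give $B_\infty\widehat{V^*}(t,\xi)\to\mathbf q$ as $t\downarrow0$. Thus $V^*=V^\infty$, independently of the subsequence. Hence $h^R(1)\to\Phi$ and $V_3^R(1)\to\Theta$ in $L^p$. Taking $R=\sqrt t$ and using Lemma 6 proves the asymptotic formulas.

*Nondegeneracy.* Both profiles depend linearly on $(P,Q)$, so it remains to prove that each dependence is injective. Let $z=B_\infty^{-1}\mathbf q=\int V^\infty\,dx$. The second entry of $\mathbf q$ is zero, so $a_\infty z_2=m_\infty z_3$. Thus $z_2=0$ if and only if $z_3=0$.

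The Gaussian bounds allow us to test the limit system with $|x|^2$. This gives

$$B_\infty\int|x|^2V^\infty(t)\,dx=2t\,(-nz_2,\ nz_1,\ z_3\operatorname{tr}\kappa_\infty)^T.\tag{24}$$

It follows that $\int\Phi=z_1$ and $\int|x|^2\Phi=-nz_2/\rho_\infty$. So $\Phi=0$ implies $z=0$.

If $\Theta=0$, then $z_3=\int\Theta=0$, and so $z_2=0$. Now (24) gives

$$0=\int|x|^2\Theta\,dx=\frac{2n\,m_\infty z_1}{a_\infty b_\infty-m_\infty^2},$$

so again $z=0$. In either case $P=Q=0$. ∎

## 8. Proof of Theorem 3

For (3), set $U=(v,M,\theta)=(u_t,\ \mathbb D\mathcal Tu+\Gamma\theta,\ \theta)$. With $w=\mathbb D^{-1}(M-\Gamma\theta)$, define

$$BU=(\rho v,\ w,\ c\theta-\Gamma:w),\qquad\mathcal LU=(-\mathcal T^*M,\ \mathcal Tv,\ L\theta).$$

Then (3) reads $B\partial_tU=\mathcal LU$. The matrix $B$ is symmetric, bounded and uniformly positive, because

$$BU\cdot U'=\rho vv'+\mathbb Dw:w'+c\theta\theta'.$$

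The operator $\mathcal T$ is closed on the domain $H^2$. So $\mathcal L$ is the direct sum of a skew-adjoint operator and $L$. By the Lumer–Phillips theorem, $A=B^{-1}\mathcal L$ generates a contraction semigroup $S(t)$ for the inner product $\langle B\cdot,\cdot\rangle$. The adjoint semigroup $S(t)^\dagger$ has generator $B^{-1}\mathcal L^*$.

**(a)** We integrate in time, a device going back to Morawetz [13]. Let $Z_0=(u_0,0,0)$ and $U_0'=B^{-1}(\rho u_1,0,s_0)$. Then $U(0)=AZ_0+U_0'$, so

$$W(t):=Z_0+\int_0^tU\,d\tau=S(t)Z_0+\int_0^tS(\tau)U_0'\,d\tau.$$

Note that $W_1=u$ and $W_2=\int_0^tM\,d\tau$.

For $\|\Psi\|_2\le1$, put $Y=\int_0^tS(\tau)^\dagger\Psi\,d\tau$. Then $\|Y\|_2\le Ct$. Also $\mathcal L^*Y=B(S(t)^\dagger\Psi-\Psi)$, so $\|\Delta Y_1\|_2+\|LY_3\|_2\le C$. Since $n\le3$, (F1) gives

$$\|(1-tL)^{-1}\|_{2\to\infty}\le C\int_0^\infty e^{-\tau}(t\tau)^{-n/4}d\tau\le Ct^{-n/4},$$

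and the same holds for $\Delta$. Thus $\|Y_1\|_\infty+\|Y_3\|_\infty\le Ct^{1-n/4}$. Since

$$\Big\langle B\int_0^tS(\tau)U_0'\,d\tau,\Psi\Big\rangle=\langle\rho u_1,Y_1\rangle+\langle s_0,Y_3\rangle,$$

we obtain

$$\|W(t)\|_2\le C\|u_0\|_2+Ct^{1-n/4}\|(u_1,s_0)\|_1.\tag{25}$$

This proves the upper bound.

For the lower bound, fix $\chi\in C_c^\infty$ equal to $1$ near $0$. For fixed $t$ put $\phi=\chi(\cdot/(R\sqrt t))$. Integrating the plate equation twice gives

$$\int\rho u(t)\phi=\int\rho(u_0+tu_1)\phi-\int_0^t\langle W_2(\tau),\mathcal T\phi\rangle\,d\tau.$$

We have $\|\phi\|_2\le C(R\sqrt t)^{n/2}$ and $\|\mathcal T\phi\|_2\le C(R\sqrt t)^{n/2-2}$. For fixed $R$ and $t\to\infty$, (25) therefore yields

$$C(R\sqrt t)^{n/2}\|u(t)\|_2\ge t\Big(|P|-CR^{n/2-2}\|(u_1,s_0)\|_1-o(1)\Big).$$

Since $n<4$, a large fixed $R$ gives $\|u(t)\|_2\gtrsim t^{1-n/4}$.

**(b)** Suppose the estimate holds, and fix $u_1\in C_c^\infty$. Let $u^k$, with state $U^k$, be the solution with coupling $\gamma(kx)$ and data $(0,u_1,0)$. Then $u^k(t,x)=k^{-2}u(k^2t,kx)$, where $u$ has coupling $\gamma$ and initial velocity $u_1(\cdot/k)$. For large $k$, the assumed estimate gives

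$$\|u^k(1)\|_2\le C\big(\|u_1\|_1+k^{-n/2}\|u_1\|_2\big).\tag{26}$$

Apply the contraction property to $U^k$ and to $\partial_tU^k$. It shows that $U^k$, $\partial_tU^k$, and hence $\Delta U^k$ are bounded in $L^2$, uniformly in $k$ and $t$. A subsequence therefore converges in $C([0,1];L^2_{\rm loc})$ to a limit $(v,M,\theta)\in L^\infty(0,1;H^2)$.

Since $B(k\,\cdot)\to\operatorname{diag}(1,1,2)$ weak-$*$, the limit satisfies

$$v_t=-\Delta M,\qquad M_t=\Delta v,\qquad (v,M)|_{t=0}=(u_1,0).$$

Thus $\widehat v=\cos(t|\xi|^2)\widehat{u_1}$. Fatou's lemma, (26) and Plancherel's theorem give

$$\Big\|\frac{\sin|\xi|^2}{|\xi|^2}\,\widehat{u_1}\Big\|_2\le C\|u_1\|_1.$$

Letting $u_1$ run through an approximate identity shows that $|\xi|^{-2}\sin|\xi|^2\in L^2(\mathbb R^n)$. This is false for $n\ge4$. ∎

## References

1. D. G. Aronson, *Bounds for the fundamental solution of a parabolic equation*, Bull. Amer. Math. Soc. 73 (1967), 890–896.
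2. H. S. Aslan, W. Chen, *On the Cauchy problem for semilinear thermoelastic plate systems in the $L^q$ framework*, arXiv:1904.00778 (revised version).
3. W. Chen, R. Ikehata, *Optimal large-time estimates and singular limits for thermoelastic plate equations with the Fourier law*, arXiv:2205.04634.
4. W. Chen, Y. Liu, *A note on asymptotic profiles for the thermoelastic plate system*, arXiv:2207.01757.
5. E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
6. R. Denk, R. Racke, *$L^p$-resolvent estimates and time decay for generalized thermoelastic plate equations*, Electron. J. Differential Equations 2006, No. 48.
7. H. D. Fernández Sare, J. E. Muñoz Rivera, *Analyticity of transmission problem to thermoelastic plates*, Quart. Appl. Math. 69 (2011), 1–13.
8. G. A. Francfort, *Homogenization and linear thermoelasticity*, SIAM J. Math. Anal. 14 (1983), 696–708.
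9. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
10. R. Ikehata, *$L^2$-blowup estimates of the plate equation*, preprint, 2021.
11. V. V. Jikov, S. M. Kozlov, O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.
12. Z. Liu, M. Renardy, *A note on the equations of a thermoelastic plate*, Appl. Math. Lett. 8 (1995), 1–6.
13. C. S. Morawetz, *The decay of solutions of the exterior initial-boundary value problem for the wave equation*, Comm. Pure Appl. Math. 14 (1961), 561–568.
14. R. Racke, Y. Ueda, *Dissipative structures for thermoelastic plate equations in $\mathbb R^n$*, Adv. Differential Equations 21 (2016), 601–630.
15. H. Xu, *Gaussian bounds of fundamental matrix and maximal $L^1$ regularity for Lamé system with rough coefficients*, arXiv:2104.12251.
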